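\documentstyle[preprint,aps]{revtex}

\begin{document}
\title{Superconductivity from repulsion with only two Fermi points:
the $t-t'-U$ chain near its Lifshitz transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the weakly repulsive Hubbard chain with first and second neighbor
hoppings $t$ and $t'$, near the density at which the number of Fermi points
changes from two to four. The side with two Fermi points is generally taken to
be a Luttinger liquid with gapless spin excitations. We show that a spin gap
opens on this side, in a density window of width proportional to
$U^4\ln^2(1/U)$. Singlet superconducting fluctuations dominate in the quarter of
the window closest to the transition. The nearby band edge screens the Hubbard
repulsion completely at first order, and what remains at second order is
attractive. We obtain the two phase boundaries, the exponent of the gap and the
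Luttinger parameter in closed form, asymptotically exact as $U\to0$. At half
filling the same mechanism fixes the boundary between the magnetic and the
dimerized insulator. It also allows superconductivity to be reached from the
magnetic insulator at a hole doping as low as $0.24\,(U/t)^2$.
\end{abstract}

\section{Introduction}

Chains and ladders of interacting electrons are among the few systems in which
pairing from a purely repulsive interaction can be studied in a controlled way.

On the theoretical side, the best understood case is the two-leg Hubbard ladder
at weak coupling. When both bands cross the Fermi level with comparable
velocities, it has a spin gap and strong pairing
fluctuations\cite{Fabrizio93,BF,LBF,Gannot}. Fabrizio\cite{Fabrizio96} showed
that the same holds for a single chain with second neighbor hopping, the
$t-t'-U$ model
\begin{equation}
\hat H=-t\sum_{i,\sigma}\left(c^\dagger_{i\sigma}c_{i+1\sigma}+H.c.\right)
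+t'\sum_{i,\sigma}\left(c^\dagger_{i\sigma}c_{i+2\sigma}+H.c.\right)
+U\sum_i n_{i\uparrow}n_{i\downarrow},
\label{H}
\end{equation}
and identified the presence of four Fermi points as the essential ingredient.
Later work has largely confirmed this
picture\cite{Kuroki97,Daul,Japaridze,Nishimoto}. In the resulting phase diagrams
the metal with two Fermi points is an ordinary repulsive Luttinger liquid.

The Lifshitz transition between the two regimes is less well understood, because
the density of states diverges there. Balents and Fisher\cite{BF} replaced the
quadratic band edge by $|k|^{1+\epsilon}$ and worked at
$U/t\ll\epsilon\ll1$. They found a spin gap at the edge, in a region which they
estimated to be exponentially narrow in $t/U$. Fabrizio\cite{Fabrizio96}
conjectured instead that the two bands decouple and that no gap opens. Meng,
Dixit, Garst and Meyer\cite{Meng} treated the true quadratic edge, for a quantum
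wire with screened Coulomb repulsion. They showed that the particles at the edge
become impenetrable, so that pair hopping into the edge is ineffective at low
energy.

In this paper we treat the quadratic edge of the model (\ref{H}) at small $U$.
We use the impenetrability found in Ref.\onlinecite{Meng}, together with a
special property of the on-site interaction. As the edge is approached, the
scattering amplitude between the two Fermi points vanishes at first order in $U$.
The phase is then decided by the next order, in the manner of Kohn and
Luttinger\cite{KL}. We compute this order completely and find it attractive.
Consequently, a spin gap and dominant superconductivity appear while the Fermi
surface still has only two points, in a region whose width is a power of $U$.

The idea that a band just outside the Fermi level can favor pairing is
known\cite{incipient}. The enhancement of pair hopping which drives our result is
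the edge singularity of Mahan\cite{Mahan}, and it also appears in the flow
equations of Ref.\onlinecite{BF}. What is new here is the change of sign of the
effective interaction, its asymptotically exact calculation, and the phases that
follow. Our derivation is a weak coupling expansion with errors estimated by
power counting. It has the same status as the Renormalization Group (RG)
analyses cited above, and is not a proof in the mathematical sense.

\section{The model}

The band energy is $\epsilon(k)=-2t\cos k+2t'\cos2k$. We take $t'>t/4$, so that
$k=0$ is a local maximum. There are two Fermi points $\pm k_F$ if the chemical
potential $\mu$ exceeds $\epsilon(0)$. At the transition, $\mu=\epsilon(0)$, we
have
\[
c\equiv\cos k_F=\frac{t}{2t'}-1,\qquad s\equiv\sin k_F .
\]
It is convenient to work with holes, which we call particles from now on. Their
interaction is again the Hubbard one. Their energy at the transition is
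\begin{equation}
\xi_k=\mu-\epsilon(k)=4t'(1-\cos k)(\cos k-c).
\label{xi}
\end{equation}
Near the transition, on the side with two Fermi points, there are two kinds of
low energy states:
\begin{itemize}
\item an {\em outer} band, filled for $|k|>k_F$, with Fermi velocity
$v=4t'(1-c)s$;
\item an empty {\em inner} band, $\xi_k=\delta+k^2/2m$, with $m=s/v$ and
$\delta>0$.
\end{itemize}
We keep $t'/t$ fixed and let $U\to0$. The small parameter and its logarithm are
\begin{equation}
u=\frac{U}{\pi v},\qquad \Lambda=\ln\frac{8v^2}{U^2}.
\label{u}
\end{equation}

As usual in renormalized perturbation theory, counterterms ensure that
$k_F=\pi n/2$, where $n$ is the electron density, and that $\delta$ is the true
threshold of the inner band. We denote by $n_L$ the density at which $\delta$
vanishes. It differs from its value at $U=0$ by $O(u^2)$, a shift that we shall
not need. The compressibility of the outer band gives
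\begin{equation}
\delta=\frac{\pi v}{2}\,(n-n_L)\,[1+O(u)].
\label{delta}
\end{equation}

Let $\phi_\sigma$ be the inner field and $\psi_{\pm\sigma}$ the outer fields at
$\pm k_F$. The interaction density among them is
\begin{equation}
U(\Phi+\Psi)^\dagger(\Phi+\Psi)
+U\left(\frac12\rho_i\rho_o-2\vec S_i\cdot\vec S_o\right)
+U\sum_{\pm}\psi^\dagger_{\pm\uparrow}\psi_{\pm\uparrow}
\psi^\dagger_{\pm\downarrow}\psi_{\pm\downarrow}.
\label{Hint}
\end{equation}
Here $\Phi=\phi_\downarrow\phi_\uparrow$ and
$\Psi=\psi_{+\downarrow}\psi_{-\uparrow}+\psi_{-\downarrow}\psi_{+\uparrow}$ are
pair fields, while $\rho_{i,o}$ and $\vec S_{i,o}$ are the smooth charge and spin
densities of the two bands. Momentum conservation allows further terms only at
$k_F=\pi/2$, which is treated in Section IV, and at $k_F=2\pi/3$ ($t'=t$), which
we exclude.

At the lowest energies only the outer band is left, and its physics is
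standard\cite{review}. Let $\Gamma(k,k')$ be the amplitude for
$(k\uparrow,-k\downarrow)\to(k'\uparrow,-k'\downarrow)$. The backward and forward
couplings are $g_1=\Gamma(k_F,-k_F)$ and $g_2=\Gamma(k_F,k_F)$. Define
\[
y_\sigma=\frac{g_1}{\pi v},\qquad y_\rho=\frac{2g_2-g_1}{\pi v}.
\]
With $l$ the logarithm of the inverse energy scale,
\begin{equation}
\frac{dy_\sigma}{dl}=-y_\sigma^2,\qquad
K_\rho-1=-\frac{y_\rho}{2}\,[1+O(u)].
\label{RG}
\end{equation}
The spin excitations are gapless if $y_\sigma>0$ and gapped if $y_\sigma<0$. In
the gapped, or Luther-Emery, phase\cite{LE}, the singlet pair correlations decay
as $x^{-1/K_\rho}$ and the $2k_F$ density correlations as $x^{-K_\rho}$. Pairing
dominates if $K_\rho>1$. Our task is therefore to compute $y_\sigma$ and $y_\rho$.

\section{The effective interaction near the band edge}

We evaluate $\Gamma$ at an external energy $\omega\sim u^6v$. This is far below
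the other scales that we shall meet, with the possible exception of $\delta$.
It is also high enough that every logarithm is $O(\Lambda)$.

\subsection{The ladder}

The inner pair loop at small total momentum and total energy $-E$ is
\[
\Pi(E)=\int\frac{dk}{2\pi}\,\frac{1}{E+2\delta+k^2/m}
=\frac12\sqrt{\frac{m}{E+2\delta}} .
\]
Since $\Phi$ and $\Psi$ enter (\ref{Hint}) only through their sum, the same ladder
describes scattering among inner pairs, outer pairs, or one of each:
\begin{equation}
T(E)=\frac{U}{1+U\Pi(E)}=U\frac{\sqrt{E+2\delta}}{\sqrt{E+2\delta}+\sqrt{E_0}},
\qquad E_0=\frac{mU^2}{4}.
\label{T}
\end{equation}
Put $T_0=T(0)$ and $\tau=T_0/\pi v$. For $\delta\ll E_0$, Eq.(\ref{delta}) gives
\begin{equation}
T_0\simeq2\sqrt{\frac{2\delta}{m}},\qquad
\tau\simeq2\sqrt{\frac{n-n_L}{\pi s}} .
\label{tau}
\end{equation}
Thus $g_1=g_2=T_0$ at this order, and both vanish at the edge. Physically, the
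pair acquires a virtual component in the inner band which cancels its on-site
amplitude at no cost in energy.

Notice that $[T(\omega)-T_0]/\pi v=O(u^3)$ for every $\delta\ge0$. The inner band
therefore causes no further renormalization below $\omega$, to the accuracy that
we need.

\subsection{Classification of the corrections}

Take a diagram for $\Gamma$ with $V$ vertices, hence $2V-2$ internal lines and
$V-1$ loops. Let all loop frequencies be of order $E$. Each line gives $1/E$. A
loop made of inner lines alone has a momentum range $\sqrt{mE}$, while any other
loop has a range $E/v$. With $I$ loops of the first kind and $\ell=V-1-I$ of the
second, the diagram is of order
\begin{equation}
U\,u^{\ell}\,(E_0/E)^{I/2}.
\label{count}
\end{equation}
At each $\ell$ we must therefore sum over all $I$. This sum removes the apparent
divergence for $E\ll E_0$. There the inner particles are impenetrable, and the
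pair hopping vertex is suppressed as $\sqrt{E/E_0}$\cite{Meng}, as Eq.(\ref{T})
illustrates. Each of the $\ell$ remaining loops gives at most one logarithm. The
terms with $\ell\ge2$ then contribute $O(u^3\Lambda^2)$ to $y_\sigma$ and $y_\rho$.

To list the terms with $\ell\le1$, call {\em cluster} a connected set of inner
lines, summed over its internal interactions. The outer lines are attached to a
cluster two at a time, through a pair, density or spin vertex. Let $r$ be the
number of these attachments. The inner band is empty, so a pair must enter the
cluster and a pair must leave it, and $r\ge2$. We count a bare outer vertex as a
cluster with $r=2$. There are $\sum_jr_j-2$ internal outer lines, where $j$ labels
the clusters, so that
\begin{equation}
\ell=\sum_j(r_j-1)-1 .
\label{ell}
\end{equation}
For $\ell=0$ we recover the ladder (\ref{T}). For $\ell=1$ there are two
possibilities.
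\begin{itemize}
\item[(a)] Two clusters with $r=2$. Joined in the particle-particle channel, they
give $O(\tau^2\Lambda)$. Self-energy insertions on the external lines multiply
$T_0$ by $1+O(u)$. There remains the crossed particle-hole diagram. It is the only
particle-hole diagram for $\Gamma$, because the ladder acts between opposite
spins.
\item[(b)] One cluster with $r=3$, in which the inner pair scatters once off an
outer particle. The pair is a singlet, so only the density vertex contributes. Two
of the six outer legs are contracted. Closing the density vertex on itself shifts
$\delta$ and is cancelled by the counterterm. Joining it to a pair vertex gives the
crossed diagram between an outer and an inner pair. Joining the two pair vertices
gives a further term, which we call $Y$.
\end{itemize}

Equation (\ref{count}) assumes that outer lines carry momenta of order $E/v$. If
one of them carries $q\sim\sqrt{mE}$, its propagator drops to $1/vq$, which offsets
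the gain in phase space. A net gain is possible only for a closed outer loop. With
$j$ vertices attached to inner lines, such a loop is at most of order
$v^{-1}(vq)^{2-j}$ and costs $u^{j-1}$ at $E\sim E_0$. Only bubbles therefore
matter. A bubble lasts a time $1/vq\ll1/E$, so it is instantaneous for the inner
particles. It can only shift $\delta$ or correct their contact interaction. The
particle-particle bubble does so as one more rung of the ladder. The particle-hole
bubble gives one more contribution:
\begin{itemize}
\item[(c)] the crossed diagram between two inner pairs.
\end{itemize}
Finally, the states far from $0$ and $\pm k_F$ generate local vertices of order
$U^2$. These matter only when inserted in the $\ell=0$ term. We include them by
using the full dispersion (\ref{xi}) in the crossed diagrams.

We now collect these terms. Let $a,b=+,-,0$ label the pairs
$(k\uparrow,-k\downarrow)$ with $k=k_F,-k_F,0$. The irreducible kernel in the Cooper
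channel is $U+X_{ab}$, where $X_{ab}$ is the crossed diagram. The inner pair loop is
dominated by $k^2/m\sim\delta+\omega$, while $X$ varies on the scale $E_0$. We may
therefore evaluate $X$ at the bottom of the inner band, with an error
$O(T_0u\Lambda)$. Summing the inner loops gives, for $a,b=\pm$,
\[
\Gamma_{ab}=U+X_{ab}+Y_{ab}-\frac{(U+X_{a0})\,\Pi\,(U+X_{0b})}{1+(U+X_{00})\Pi}.
\]
With $\theta=U\Pi/(1+U\Pi)=1-T_0/U$, this becomes
\begin{equation}
\Gamma_{ab}=T_0+X_{ab}+Y_{ab}-\theta\,(X_{a0}+X_{0b})+\theta^2X_{00}+O(X^2/U).
\label{BS}
\end{equation}
The remainder is uniform in $\delta$, since $\Pi/(1+U\Pi)\le1/U$. Pair loops outside
the inner band connect two amplitudes of the form (\ref{BS}), so they add only
$O[(\tau+u^2\Lambda)^2\Lambda]$ to the dimensionless couplings.

In the second order terms we can now set $\delta=0$ and $\theta=1$. This changes
$y_\sigma$ and $y_\rho$ by $O(\tau u\Lambda)$.

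\subsection{The second order terms}

Let $G(p,\nu)=(i\nu-\xi_p)^{-1}$ and $p'=p+k+k'$. The crossed diagram is
\[
X(k,k')=-\int\frac{dp\,d\nu}{(2\pi)^2}\,G(p,\nu)\,G(p',\nu)\,
{\cal T}(p+k,\nu)\,{\cal T}(p+k',\nu).
\]
The amplitude ${\cal T}(Q,\nu)$ equals $U$ unless the total momentum $Q$ is close to
zero, in which case it is $T(-i\nu)$. It is analytic for ${\rm Re}\,(i\nu)<0$. Closing
the contour on that side, we obtain
\begin{equation}
X(k,k')=\int\frac{dp}{2\pi}\,\frac{f_pw_p-f_{p'}w_{p'}}{\xi_{p'}-\xi_p},
\label{X}
\end{equation}
where $f_p$ is the occupation number and $w_p$ is the product of the two amplitudes
at $i\nu=\xi_p$. For $w=U^2$ this is $U^2\chi(k+k')$, with $\chi$ the static Lindhard
function per spin.

The effect of screening follows from two integrals. For $E_1\gg E_0$,
\begin{equation}
\int_0^{E_1}\frac{dE}{E}\,\frac{T(E)}{U}\simeq\ln\frac{E_1}{E_0},\qquad
\int_0^{E_1}\frac{dE}{E}\,\frac{T(E)^2}{U^2}\simeq\ln\frac{E_1}{E_0}-2 ,
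\label{ints}
\end{equation}
with corrections of order $\sqrt{E_0/E_1}$. Let $\bar\chi(q)$ be the Lindhard function
in which the occupied states closer than $E_0$ to the Fermi level are omitted. We have
five terms to consider.

\begin{itemize}
\item[(1)] $X_{+0}$. The singular regions are $p\simeq0$ and $p\simeq-k_F$. In each of
them one line is inner, the other is outer, and one of the two amplitudes is screened.
Each gives $(U/2\pi v)\int dE\,T(E)/E$. Hence
\[
X_{+0}=U^2\bar\chi(k_F).
\]
All four amplitudes $X_{\pm0}$, $X_{0\pm}$ are equal by symmetry.

\item[(2)] $X_{++}$. The singular region is $p\simeq-k_F$, $p'\simeq k_F$, and both
amplitudes are screened. It gives $(2\pi v)^{-1}\int dE\,T(E)^2/E$. Hence
\[
X_{++}=U^2\left[\bar\chi(2k_F)-\frac{1}{\pi v}\right].
\]

\item[(3)] $X_{+-}$. Here $p'=p$, and Eq.(\ref{X}) becomes a derivative. Near each Fermi
point one amplitude is screened, so that\cite{limit}
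\[
X_{+-}=\frac{2U}{2\pi v}\int_0^\infty dE\,\frac{dT}{dE}=\frac{U^2}{\pi v}.
\]

\item[(4)] $X_{00}$. Only $p\simeq\pm k_F$ contributes, and neither amplitude is screened.
The bubble carries a small momentum $q$ and a frequency of order $q^2/m\ll vq$. It is
therefore static, and
\[
X_{00}=\frac{U^2}{\pi v}.
\]

\item[(5)] $Y$. An outer particle, scattering off the Fermi sea of the opposite branch,
has the self-energy $\Sigma=(2\pi v)^{-1}\int dE\,T(E)$. By Eq.(\ref{Hint}), the density
vertex replaces $2\delta$ with $2\delta+U\rho_o$ in $T$. Since $T$ depends on $E+2\delta$,
\[
\frac{\partial\Sigma}{\partial\rho_o}=\frac{U}{2\pi v}\int_0^\infty dE\,\frac{dT}{dE}
=\frac{U^2}{2\pi v}.
\]
Either external particle can play this role, and the other one keeps its spin and its
branch. Hence
\[
Y_{++}=\frac{U^2}{\pi v},\qquad Y_{+-}=0 .
\]
\end{itemize}

There are two simple checks. First, the logarithm in (1) has the coefficient expected from
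the Mahan singularity. An inner pair presents a potential $U$ to the outer band. Each of the
two vacancies that it leaves behind enhances the hopping amplitude by the factor
$1+(U/2\pi v)\ln(E_1/E_0)$.

Second, $X_{+-}$ and $Y_{++}$ cancel in the parallel spin amplitude $g_2-g_1$, as they must.
Indeed, a spin-up particle added at $k_F$ raises the spin-down levels at $k_F$ and at $0$ by the
same amount. It therefore leaves unchanged the energy denominators in $\Sigma$ for a spin-up
particle at $-k_F$.

It remains to evaluate $\bar\chi$. In terms of the mean momentum $P$,
\[
\epsilon(P+q/2)-\epsilon(P-q/2)=4t\sin P\,\sin\frac q2\,(1-b\cos P),\qquad
b=\frac{4t'}{t}\cos\frac q2 .
\]
For $q=k_F$ and $q=2k_F$, integration by partial fractions gives
\begin{equation}
\bar\chi(q)=\frac{F(\cos P_2)-F(\cos P_1)}{4\pi t\sin(q/2)},\qquad
P_1=k_F-\frac q2+\frac{E_0}{v},\qquad P_2=k_F+\frac q2,
\label{chi}
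\end{equation}
where
\[
F(x)=\frac{\ln(1-x)}{2(1-b)}-\frac{\ln(1+x)}{2(1+b)}+\frac{b}{b^2-1}\ln|1-bx| .
\]
The formula also holds when $P_2>\pi$, because the integrand is odd about $P=\pi$.

Let $C=\cos(k_F/2)$, so that $t=4t'C^2$. For $q=k_F$ we have $b=1/C$, and
\[
\frac{1\mp\cos P_2}{1\mp\cos P_1}=(1\pm2C)^2,\qquad
\frac{1-b\cos P_2}{1-b\cos P_1}=\frac{2sv}{E_0}.
\]
For $q=2k_F$ we have $b=2c/(1+c)$, and
\[
\frac{1-\cos P_2}{1-\cos P_1}=\left(\frac{2sv}{E_0}\right)^2,\qquad
\frac{1+\cos P_2}{1+\cos P_1}=c^2,\qquad
\frac{1-b\cos P_2}{1-b\cos P_1}=(1+2c)^2 .
\]
Since $2sv/E_0=8v^2/U^2$, we find
\begin{equation}
\bar\chi(k_F)=\frac{\Lambda-\alpha}{\pi v},\qquad
\bar\chi(2k_F)=\frac{\Lambda-\beta}{2\pi v},
\label{chis}
\end{equation}
with
\begin{eqnarray}
\alpha&=&(1+C)\ln(1+2C)+(1-C)\ln|1-2C|,\label{alpha}\\
\beta&=&\frac{(1-c)\ln|c|+4c\ln|1+2c|}{1+3c}.\label{beta}
\end{eqnarray}
The singularity of $\beta$ at $c=-1/3$ is removable.

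\subsection{The couplings}

Inserting the five terms in Eq.(\ref{BS}), we get
\begin{eqnarray*}
g_1/\pi v&=&\tau+u^2\left[1-2(\Lambda-\alpha)+1\right],\\
g_2/\pi v&=&\tau+u^2\left[\frac12(\Lambda-\beta)-1+1-2(\Lambda-\alpha)+1\right].
\end{eqnarray*}
This gives the central result of the paper:
\begin{eqnarray}
y_\sigma&=&\tau-2u^2A,\qquad A=\Lambda-\alpha-1,\label{ys}\\
y_\rho&=&\tau-u^2B,\qquad\ \ B=\Lambda-2\alpha+\beta,\label{yr}
\end{eqnarray}
both with error $O(\tau u\Lambda+u^3\Lambda^2)$.

Far from the edge $\tau\to u$, and we recover the usual repulsive Luttinger liquid. At the edge
$\tau\to0$, while $A$ and $B$ are large and positive. \underline{Both couplings therefore change
sign} \underline{before the Lifshitz transition is reached.}

\section{The model at half-filling}

For $n=1$ we have $k_F=\pi/2$, and we approach the edge by increasing $t'$. The edge is reached
at $t'_L=t/2+O(U^2/t)$. Close to it $v=2t$ and $\delta\simeq4(t'_L-t')$.

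The outer band now has an Umklapp vertex $g_3=U$. Its total momentum is $\pi$, so it is not
screened. Among the five terms above it enters only $X_{++}$, where it causes the divergence of
$\beta$ at $c=0$. Equation (\ref{ys}) is thus unchanged, with
\[
A=\ln\frac{32t^2}{U^2}-1-\sqrt2\,\ln(1+\sqrt2).
\]

In the charge sector the divergence is summed by the usual equations\cite{review}
\[
\frac{dy_\rho}{dl}=y_3^2,\qquad \frac{dy_3}{dl}=y_\rho y_3,\qquad y_3=\frac{g_3}{\pi v}.
\]
Near the edge the initial values are $y_3\simeq u$ and $y_\rho=O(u^2\Lambda)$, so that
$y_3\simeq u/\cos(ul)$. A Mott gap $\Delta_c$ opens, with
\[
\ln\frac{t}{\Delta_c}\simeq\frac{\pi}{2u}=\frac{\pi^2t}{U}.
\]
This scale is far below $\omega$, and the spin and charge sectors flow independently.

For $y_\sigma>0$ we obtain the magnetic insulator with gapless spins. For $y_\sigma<0$ and $y_3>0$
both sectors are gapped and the ground state is dimerized\cite{Nakamura}. By Eqs.(\ref{tau}) and
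(\ref{ys}), the transition occurs at $t'=t'_s$, where
\begin{equation}
t'_L-t'_s=\frac{U^4}{64\pi^2t^3}
\left[\ln\frac{32t^2}{U^2}-1-\sqrt2\,\ln(1+\sqrt2)\right]^2[1+O(u\Lambda)].
\label{ts}
\end{equation}
The dimer insulator occupies the interval $t'_s<t'<t'_L$, except possibly for a layer
$\delta\lesssim\Delta_c$ at its upper end, which we do not analyze.

Reference \onlinecite{Fabrizio96} placed this transition at $t'\simeq t/2$. Japaridze
{\em et al.}\cite{Japaridze} argued for a spin-gapped insulator on the four-point side, in a strip
whose width is set by the exponentially small Mott gap. Equation (\ref{ts}) shows that dimerization
sets in on the two-point side, over an interval which is parametrically wider.

\section{The model away from half filling}

\subsection{$t'>t/4$, generic $n_L$}

By Eqs.(\ref{tau}), (\ref{ys}) and (\ref{yr}), the couplings $y_\sigma$ and $y_\rho$ vanish at the
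densities $n_s$ and $n_p$ given by
\begin{equation}
n_s-n_L=\pi s\,u^4A^2,\qquad n_p-n_L=\frac{\pi s}{4}\,u^4B^2 .
\label{bounds}
\end{equation}
The relative errors are $O(u\Lambda)$. At these densities $\delta/E_0=O(u^2\Lambda^2)$, so the use of
Eq.(\ref{tau}) is consistent. As $U\to0$ the ratio of the two widths tends to $1/4$.

Upon lowering the density we therefore meet three phases, all with two Fermi points:
\begin{itemize}
\item for $n>n_s$, a Luttinger liquid with gapless spin and charge modes;
\item for $n_p<n<n_s$, a metal with a spin gap and dominant $2k_F$ density waves;
\item for $n_L<n<n_p$, a metal with a spin gap and dominant singlet superconducting fluctuations.
\end{itemize}
Integrating Eq.(\ref{RG}), we find for the spin gap $\Delta_s$ and the Luttinger parameter
\begin{equation}
\ln\frac{v}{\Delta_s}\simeq\frac{1}{2u^2A-\tau},\qquad
K_\rho\simeq1+\frac{u^2B-\tau}{2}.
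\label{gap}
\end{equation}
Both $\Delta_s$ and $K_\rho$ grow toward the edge, where to leading logarithmic accuracy
\[
\ln\frac{v}{\Delta_s}\simeq\frac{\pi^2v^2}{4U^2\ln(v/U)},\qquad
K_\rho-1\simeq\frac{U^2}{\pi^2v^2}\ln\frac vU .
\]
The inner band is gapped by $\delta$, so the only gapless mode is the charge mode. This description
requires $\delta\gg\Delta_s$, which excludes only an exponentially small part of the window.

These results decide between the two scenarios recalled in the Introduction. The bands do not
decouple harmlessly at the edge, as conjectured in Ref.\onlinecite{Fabrizio96}: a spin gap opens,
as proposed in Ref.\onlinecite{BF}. However, the gapped region is not exponentially narrow, and it
does not require bound pairs in the inner band. The pairs do have opposite signs in the two bands, as
in the four-point phase, but the inner band takes part only through virtual states.

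\subsection{$t'$ close to $t/2$}

For $t/4<t'<t/2$ the window lies at $n<1$ and is reached by hole doping the magnetic insulator.
In the mechanism of Ref.\onlinecite{Fabrizio96} one must dope past the Lifshitz point until the two
Fermi velocities become comparable. This requires a doping which stays finite as $U\to0$, even when
$t'\to t/2$.

The present mechanism needs much less. Let $x=1-n_L$ be small, so that $c\simeq\pi x/2$ and
$\beta\simeq\ln|c|$. This logarithm is the contribution of Umklapp scattering above the energy $v|x|$.
Equation (\ref{yr}) remains valid for $|x|$ of order $u^2$, since then $v|x|\gg\omega$, and it gives
\[
B=\ln\frac{16\pi|x|\,t^2}{U^2}-2\sqrt2\,\ln(1+\sqrt2).
\]
The spin gap opens regardless of the value of $B$. The superconducting phase exists when $B>0$,
that is for
\begin{equation}
|x|>\frac{(1+\sqrt2)^{2\sqrt2}}{16\pi}\,\frac{U^2}{t^2}\simeq0.24\,\frac{U^2}{t^2}.
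\label{x}
\end{equation}
For a suitable $t'$ just below $t'_L$, a hole doping of order $U^2/t^2$ therefore takes the magnetic
insulator to a spin-gapped metal with dominant pairing.

\subsection{Two chains}

Consider the two-leg Hubbard ladder with the bottom of the antibonding band just above the Fermi level,
and with the bonding band not half filled. Its low energy interaction is Eq.(\ref{Hint}) with $U$ replaced
by $U/2$. The ladder sum and the coefficients of the logarithms depend only on Eq.(\ref{Hint}). Equations
(\ref{ys}) and (\ref{yr}) thus hold with $u=U/2\pi v$ and $A,B=\ln(1/u^2)+O(1)$, and the same three phases
occur.

\section{Conclusions}

We have determined the weak coupling phase diagram of the $t-t'-U$ chain on the two-point side of its
Lifshitz transition. The empty band edge cancels the first order repulsion. The logarithmic enhancement of
pair hopping then turns the remainder into an attraction, Eqs.(\ref{ys}) and (\ref{yr}). Four Fermi points
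are therefore not necessary for a spin gap, or for dominant superconductivity, in a repulsive Hubbard chain.

The boundaries of the new phases are given by Eqs.(\ref{ts}), (\ref{bounds}) and (\ref{x}). They are measured
from the interacting Lifshitz line and include the constants that accompany the logarithms.

The window is narrow and the gap is very small in the regime that we control. We make no quantitative claim
for $U\sim t$. We have also not treated the case $t'=t$, or the four-point side of the transition, where the
inner particles form a dilute and strongly interacting gas. It would be interesting to know where the spin gap
closes on that side, and whether the phase found here joins the four-point superconductor at larger $U$.

\begin{references}
\bibitem{limit} The derivative of $f_p$ adds a term $UT_0/\pi v$ whose presence depends on the order in
which the transferred momentum and frequency go to zero. It vanishes at the edge and lies within the error
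quoted for Eqs.(\ref{ys}) and (\ref{yr}).
\end{references}

\end{document}
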